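\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ga}{\Gamma}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\te}{\tilde{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\br}[1]{\big[\,#1\,\big]}

\title{Graph coverings and the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the ferromagnetic Ising model on a locally finite graph with the one on an arbitrary covering graph. Our main result is that the magnetisation can only increase when one passes to the cover. Hence the critical temperature is monotone under covering maps. For graphs of bounded degree, we show that it is strictly monotone as soon as the covering is non-trivial on every ball of some fixed radius. These are the Ising counterparts of the theorems of Benjamini--Schramm and Martineau--Severo on percolation. We also bound the two-point function of the base by the sum of the two-point function of the cover over a fibre. This gives the plateau upper bound for the Ising model on a torus, in every dimension and at every supercritical temperature.
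\end{abstract}

\maketitle

\section{Introduction}

This article is about the way in which correlations and phase transitions change under a covering map of graphs~$p\colon\tG\to\Ga$.

For models governed by a linear operator, this question has an exact answer. Cimasoni and Kassel~\cite{CK} showed that the weighted adjacency operator~$\mathsf{A}_{\tG}$ of a finite cover is conjugate to a twisted operator on the base, which contains~$\mathsf{A}_\Ga$ as a direct summand. They deduced divisibility theorems for spanning trees, forests and dimers; for the positivity of the quotient in the directed case, see the recent work~\cite{JNWX}. At the level of Green functions, the splitting gives the method of images
\begin{equation}\label{eq:images}
\mathsf{A}_\Ga^{-1}(p(x),v)=\sum_{z\in p^{-1}(v)}\mathsf{A}_{\tG}^{-1}(x,z)
\end{equation}
whenever~$\mathsf{A}_{\tG}$ is invertible. As noted in~\cite{CK}, this approach also applies to the Ising model on covers of surface graphs, through Kac--Ward matrices. But it cannot compare two different phase transitions, such as those of~$\Z^3$ and of the triangular lattice, which~$\Z^3$ covers. No determinantal formula is available there. We show that the comparison survives in full generality as an inequality.

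\medskip

Here is an informal statement; see Section~\ref{sec:background} for the definitions and Theorems~\ref{thm:main} and~\ref{thm:strict} for the precise results. Endow~$\Ga$ with non-negative couplings and external fields, and lift them to~$\tG$. The graphs may be infinite, and so may the degree of the covering. Our main result is that
\begin{equation}\label{eq:intro}
\av{\sigma_{p(x)}}_\Ga\le\av{\sigma_x}_{\tG}
\end{equation}
for every vertex~$x$ of~$\tG$. In zero field, it yields one half of~\eqref{eq:images},
\begin{equation}\label{eq:intro2}
\av{\sigma_{p(x)}\sigma_v}_\Ga\le\sum_{z\in p^{-1}(v)}\av{\sigma_x\sigma_z}_{\tG}\,,
\end{equation}
as well as the inequality~$\beta_c(\tG)\le\beta_c(\Ga)$ between critical inverse temperatures. We then prove that
\[
\beta_c(\tG)<\beta_c(\Ga)
\]
for uniform couplings on graphs of bounded degree, provided that~$\beta_c(\tG)$ is finite and that each vertex of~$\tG$ lies within bounded distance of another vertex of its fibre. For instance, passing from a Cayley graph with a phase transition to that of a proper quotient group always strictly lowers the critical temperature.

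\medskip

For Bernoulli percolation, the monotonicity of the critical point under coverings is a theorem of Benjamini and Schramm~\cite{BS}. They asked whether it is strict, and this was proved by Martineau and Severo~\cite{MS}. Both arguments use the independence of the edges. For the Ising model, unwinding a cycle has two opposite effects: it creates new paths, but it removes the reinforcement that the cycle gave to its own edges. It is not clear in advance which effect wins, and for the Potts model with~$q>2$ states the analogue of~\eqref{eq:intro} is false (Section~\ref{sub:further}).

The earlier Ising results that we know of are the following. Comparisons with trees, which correspond to the universal cover, go back to Fisher~\cite{Fis}. Ruozzi~\cite{Ruo} proved that the partition function of a cover of degree~$d$ is at most the~$d$-th power of that of the base. For non-negative fields, this is an integrated form of~\eqref{eq:intro}, see Section~\ref{sub:Z}. Liu, Panis and Slade~\cite{LPS} coupled random currents on~$\Z^d$ and on a torus, and proved for~$d>4$ that the torus two-point function is bounded \emph{below} by a plateau near the critical point. To our knowledge the matching upper bound was open. We deduce it from~\eqref{eq:intro2} in Section~\ref{sub:torus}.

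\medskip

The proof of~\eqref{eq:intro} is short. We take one spin system on each graph and glue them together progressively, starting from~$x$. The use of two systems is in the tradition of Ginibre~\cite{Gin} and Messager--Miracle-Sol\'e~\cite{MMS}, and the elementary step is a spin version of the switching lemma~\cite{GHS,Aiz}. The difference is that the two systems live on different graphs, and that the correspondence between them is not fixed in advance: lifts are chosen along the way, as in~\cite{BS}. For the strict inequality, we take from~\cite{MS} the idea of using a second lift of a vertex. In~\cite{MS} this gain is converted into a shift of the critical point by the differential inequalities of Aizenman and Grimmett~\cite{AG}. Here it is converted directly, by a perturbation argument in a finite-dimensional cone.

\medskip

Section~\ref{sec:background} collects standard material on coverings and on the Ising model. Section~\ref{sec:main} contains the two theorems and their proofs, and Section~\ref{sec:app} the applications.

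\section{Background on graphs and spin systems}\label{sec:background}

Nothing in this section is new. We follow~\cite{CK} for graphs, and refer to~\cite[Chapter~3]{FV} for the Ising model.

\subsection{Covering graphs}

All graphs are countable and locally finite, and may have loops and multiple edges. We write~$\V(\Ga)$ and~$\E(\Ga)$ for the sets of vertices and of unoriented edges of~$\Ga$. Each edge has two distinct orientations.

A \emph{covering map}~$p\colon\tG\to\Ga$ is a morphism of graphs that is onto on vertices and, for each vertex~$x$ of~$\tG$, maps the oriented edges leaving~$x$ bijectively onto those leaving~$p(x)$. Thus a path in~$\Ga$ has a unique lift starting at any given lift of its origin, and the lifts of a path that start at distinct vertices end at distinct vertices. For any subgraph~$\Ga_0$ of~$\Ga$, the restriction~$p^{-1}(\Ga_0)\to\Ga_0$ is again a covering map.

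\subsection{The Ising model}\label{sub:Ising}

Fix \emph{couplings}~$J\colon\E(\Ga)\to[0,\infty)$ and \emph{fields}~$h\colon\V(\Ga)\to[0,\infty)$. For~$\sigma\in\{\pm1\}^{\V(\Ga)}$, set~$\sigma_e=\sigma_u\sigma_v$ if the edge~$e$ has ends~$u$ and~$v$, and~$\sigma_D=\prod_{v\in D}\sigma_v$ if~$D$ is a finite set of vertices. When~$\Ga$ is finite, the Ising measure gives~$\sigma$ the probability
\[
\frac{1}{\mathsf{Z}(\Ga,J,h)}\exp\Big(\sum_eJ_e\sigma_e+\sum_vh_v\sigma_v\Big)\,.
\]
We use the following classical inequalities.
\begin{enumerate}[(i)]
\item (Griffiths, see~\cite{Gin,FV}.) The expectation~$\av{\sigma_D}$ is non-negative, and it is a non-decreasing function of each~$J_e$ and each~$h_v$.
\item (GHS, see~\cite{GHS}.) If the fields are~$th$, then~$\av{\sigma_v}$ is a concave function of~$t\ge0$.
\end{enumerate}

For general~$\Ga$, the \emph{free measure}~$\av{\cdot}_\Ga$ is the limit of the Ising measures on finite induced subgraphs exhausting~$\Ga$. The \emph{plus measure}~$\av{\cdot}^+_\Ga$ is the limit obtained when the spins outside these subgraphs are set to~$+1$. By~(i), the correlations increase along the first limit and decrease along the second. If~$\Ga$ is connected and all~$J_e$ are positive, the \emph{critical inverse temperature} is
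\[
\beta_c(\Ga)=\inf\{\beta\ge0\,:\,\av{\sigma_v}^+_\Ga>0\text{ for the couplings~$\beta J$ and zero field}\}\in[0,\infty]\,.
\]
It does not depend on~$v$. It is positive if the degrees and the couplings are bounded.

\subsection{Positive definite functions}\label{sub:pd}

A function of finitely many spins is a linear combination of the monomials~$\sigma_D$ in a unique way. It is \emph{positive definite} if all the coefficients are non-negative. Sums and products of such functions are positive definite. The examples that we need are
\[
\sigma_x\,,\qquad \one[\sigma_x=\sigma_y]=\tfrac12(1+\sigma_x\sigma_y)\,,\qquad e^{c\sigma_x\sigma_y}\,,\qquad e^{c\sigma_x\sigma_y}-1\qquad(c\ge0)\,.
\]

Let~$g$ be positive definite, and let~$a$ and~$k$ be finitely supported functions on edges and vertices with~$0\le a\le J$ and~$0\le k\le h$. Then
\begin{equation}\label{eq:Griffiths}
\Big\langle g\,\exp\Big(-\sum_ea_e\sigma_e-\sum_vk_v\sigma_v\Big)\Big\rangle_\Ga\ge0\,.
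\end{equation}
Indeed, on any large enough finite subgraph, the left-hand side is a positive multiple of the expectation of~$g$ for the couplings~$J-a$ and the fields~$h-k$. It is non-negative by~(i), and this passes to the limit.

\section{Ising correlations on graph coverings}\label{sec:main}

Throughout this section,~$p\colon\tG\to\Ga$ is a covering map, and~$\tG$ carries the lifts~$J\circ p$ and~$h\circ p$ of the couplings and fields of~$\Ga$. Section~\ref{sub:glued} introduces the objects used in both proofs. The main inequality is proved in Section~\ref{sub:main}, and its strict version in Section~\ref{sub:strict}.

\subsection{Partially glued systems}\label{sub:glued}

Assume that~$\Ga$ is finite. We write~$\sigma$ for the spins on~$\tG$ and~$\tau$ for the spins on~$\Ga$. For a function~$\Phi(\sigma,\tau)$ of finitely many spins, set
\[
\br{\Phi}=\sum_{\tau\in\{\pm1\}^{\V(\Ga)}}\av{\Phi(\,\cdot\,,\tau)}_{\tG}\,.
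\]
For a vertex~$x$ of~$\tG$ and a finite set~$X$ of such vertices, set
\[
\delta_x=\one[\sigma_x=\tau_{p(x)}]\qquad\text{and}\qquad\delta_X=\prod_{x\in X}\delta_x\,.
\]

\begin{definition}\label{def:state}
A \emph{state} is a triple~$S=(X,I,a)$, where~$X\subset\V(\tG)$ is finite,~$I$ is a non-negative function on~$\E(\Ga)$, and~$a$ is a finitely supported non-negative function on~$\E(\tG)$, such that
\begin{equation}\label{eq:capacity}
I_{p(\te)}+a_{\te}\le J_{p(\te)}\qquad\text{for all~$\te\in\E(\tG)$}\,.
\end{equation}
Its \emph{weight} is the function
\[
W_S=\delta_X\,\exp\Big(\sum_{e}I_e\tau_e-\sum_vh_v\tau_v-\sum_{\te}a_{\te}\,\sigma_{\te}\Big)\,.
\]
The state is \emph{terminal} if no edge~$e$ with~$I_e>0$ has an end in~$p(X)$.
\end{definition}

Note the minus sign in front of the fields of~$\Ga$. The two systems are glued at the vertices of~$X$. The base has couplings~$I$, and the couplings of the cover have been lowered by~$a$. Condition~\eqref{eq:capacity} says that each edge of the cover is still at least as strong as its image.

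Let~$\te$ be an edge of~$\tG$ joining a vertex~$x\in X$ to a vertex~$y$. Set~$e=p(\te)$ and fix~$c\in[0,I_e]$. To \emph{test~$\te$ with amount~$c$} is to form the two triples
\[
S^0=(X,\;I-c\one_e,\;a+c\one_{\te})\qquad\text{and}\qquad S^1=(X\cup\{y\},\;I-c\one_e,\;a+c\one_{\te})\,.
\]
They are states, since the left-hand side of~\eqref{eq:capacity} does not increase. We call~$S^0$ the \emph{closed} outcome of the test and~$S^1$ the \emph{open} one.

\begin{lemma}\label{lemma:test}
We have~$W_S=W_{S^0}+(e^{2c\sigma_{\te}}-1)\,W_{S^1}$.
\end{lemma}

\begin{proof}
By definition,~$W_S=W_{S^0}\exp(c(\sigma_{\te}+\tau_e))$ and~$W_{S^1}=\delta_yW_{S^0}$. Where~$W_{S^0}$ is non-zero, we have~$\tau_{p(x)}=\sigma_x$, and therefore
\[
\sigma_{\te}+\tau_e=\sigma_x(\sigma_y+\tau_{p(y)})=2\sigma_{\te}\,\delta_y\,.
\]
It remains to note that~$\exp(2c\sigma_{\te}\,\delta_y)=1+(e^{2c\sigma_{\te}}-1)\delta_y$.
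\end{proof}

\begin{lemma}\label{lemma:terminal}
Let~$S=(X,I,a)$ be terminal. Let~$g$ be a positive definite function of~$\sigma$, and let~$f$ be a non-negative function of the spins~$\tau_v$ with~$v\notin p(X)$. Then~$\br{g\,f\,W_S}\ge0$.
\end{lemma}

\begin{proof}
For each~$v\in p(X)$, choose a lift~$s(v)\in X$. Since~$S$ is terminal, the spins~$\tau_v$ with~$v\notin p(X)$ do not interact with any of the other spins, and summing over them produces a constant~$C\ge0$. For~$v\in p(X)$, the factor~$\delta_X$ forces~$\tau_v=\sigma_{s(v)}$. Hence
\[
\br{g\,f\,W_S}=C\,\Big\langle g\prod_{x\in X}\one[\sigma_x=\sigma_{s(p(x))}]\;\exp\Big(-\sum_{\te}a_{\te}\,\sigma_{\te}-\sum_{v\in p(X)}h_v\,\sigma_{s(v)}\Big)\Big\rangle_{\tG}\,.
\]
The vertices~$s(v)$ are distinct, the field of~$\tG$ at~$s(v)$ is~$h_v$, and~$a\le J\circ p$ by~\eqref{eq:capacity}. So this is non-negative by~\eqref{eq:Griffiths}.
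\end{proof}

\subsection{The main result}\label{sub:main}

We now drop the assumption that~$\Ga$ is finite.

\begin{theorem}\label{thm:main}
Let~$p\colon\tG\to\Ga$ be a covering map of locally finite graphs, with non-negative couplings and fields on~$\Ga$ lifted to~$\tG$. For every vertex~$x$ of~$\tG$, we have
\[
\av{\sigma_{p(x)}}_\Ga\le\av{\sigma_x}_{\tG}\qquad\text{and}\qquad\av{\sigma_{p(x)}}^+_\Ga\le\av{\sigma_x}^+_{\tG}\,.
\]
\end{theorem}

We first record two consequences. The first one is immediate from the definition of~$\beta_c$.

\begin{corollary}\label{cor:beta}
If both graphs are connected and the couplings are positive, then~$\beta_c(\tG)\le\beta_c(\Ga)$.\qed
\end{corollary}

\begin{corollary}\label{cor:images}
In zero field, for all~$x\in\V(\tG)$ and~$v\in\V(\Ga)$, we have
\[
\av{\sigma_{p(x)}\sigma_v}_\Ga\le\sum_{z\in p^{-1}(v)}\av{\sigma_x\sigma_z}_{\tG}\,.
\]
In particular, the susceptibilities satisfy~$\sum_v\av{\sigma_{p(x)}\sigma_v}_\Ga\le\sum_z\av{\sigma_x\sigma_z}_{\tG}$.
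\end{corollary}

\begin{proof}
Put a field~$t>0$ at~$v$ and no field elsewhere. The free magnetisation at~$p(x)$ is then~$\tanh(t)\av{\sigma_{p(x)}\sigma_v}_\Ga$, the correlation being computed in zero field. On a finite subgraph of~$\tG$, the magnetisation at~$x$ is concave in~$t$ and vanishes at~$t=0$, so it lies below its tangent at~$0$. By Griffiths' inequality, the slope of this tangent is at most the sum in the statement. Pass to the limit in the subgraph, apply Theorem~\ref{thm:main}, divide by~$t$ and let~$t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that~$\Ga$ is finite. We claim that
\begin{equation}\label{eq:claim}
\br{g\,W_S}\ge0\qquad\text{for every state~$S$ and every positive definite~$g(\sigma)$}\,.
\end{equation}
We use induction on the number of edges~$e$ with~$I_e>0$. If~$S$ is terminal, this is Lemma~\ref{lemma:terminal}. Otherwise, some edge~$e$ with~$I_e>0$ has an end in~$p(X)$, and therefore has a lift~$\te$ with an end in~$X$. Test~$\te$ with amount~$c=I_e$. By Lemma~\ref{lemma:test},
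\[
\br{g\,W_S}=\br{g\,W_{S^0}}+\br{g\,(e^{2c\sigma_{\te}}-1)\,W_{S^1}}\,.
\]
The coupling of~$e$ vanishes in~$S^0$ and~$S^1$, and~$g\,(e^{2c\sigma_{\te}}-1)$ is positive definite. Both terms are non-negative by induction, which proves~\eqref{eq:claim}.

Now take~$S=(\{x\},J,0)$ and~$g=\sigma_x$. We have~$\sigma_x\delta_x=\frac12(\sigma_x+\tau_{p(x)})$. The spins~$\tau$ see the fields~$-h$, so the mean of~$\tau_{p(x)}$ is~$-\av{\sigma_{p(x)}}_\Ga$. Therefore
\begin{equation}\label{eq:start}
0\le\br{\sigma_x\,W_S}=\tfrac12\,\mathsf{Z}(\Ga,J,h)\,\big(\av{\sigma_x}_{\tG}-\av{\sigma_{p(x)}}_\Ga\big)\,.
\end{equation}

For general~$\Ga$, let~$(\Ga_n)$ be an exhaustion by finite induced subgraphs containing~$p(x)$. By~\eqref{eq:start} and Griffiths' inequality,
\[
\av{\sigma_{p(x)}}_{\Ga_n}\le\av{\sigma_x}_{p^{-1}(\Ga_n)}\le\av{\sigma_x}_{\tG}\,,
\]
which gives the first statement. Plus boundary conditions outside~$\Ga_n$ amount to additional non-negative fields on~$\Ga_n$. With these fields,~\eqref{eq:start} bounds~$\av{\sigma_{p(x)}}^+_\Ga$ by the free magnetisation of~$p^{-1}(\Ga_n)$ at~$x$. Fix a finite set~$D\subset\V(\tG)$ containing~$x$, and take~$n$ so large that~$D\subset p^{-1}(\Ga_n)$. By Griffiths' inequality, this free magnetisation is at most the magnetisation at~$x$ in~$\tG$ with plus boundary conditions outside~$D$. Letting~$D$ exhaust~$\V(\tG)$ gives the second statement.
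\end{proof}

\subsection{Strict monotonicity}\label{sub:strict}

In this subsection,~$\beta_c$ refers to the couplings~$J\equiv1$.

\begin{theorem}\label{thm:strict}
Let~$p\colon\tG\to\Ga$ be a covering map between connected graphs of bounded degree. Assume that there is an integer~$R$ such that every vertex~$x$ of~$\tG$ is at distance at most~$R$ from some vertex~$x'\neq x$ with~$p(x')=p(x)$. If~$\beta_c(\tG)<\infty$, then
\[
\beta_c(\tG)<\beta_c(\Ga)\,.
\]
\end{theorem}

We may assume that~$\beta_c(\Ga)$ is finite, so that~$\Ga$ is infinite. We will show that the inequality of Theorem~\ref{thm:main} remains true when all the couplings of the base are slightly increased. For this, we cut the base into blocks.

\medskip

Subdivide each edge of~$\Ga$ and of~$\tG$ by a midpoint. This gives a covering map~$p\colon\tG'\to\Ga'$. Summing over the spins at the midpoints turns the coupling~$K$ into the coupling~$\beta$ given by~$\tanh\beta=\tanh^2K$, and the plus measure into the plus measure. It is therefore enough to compare the critical points of~$\tG'$ and~$\Ga'$. Set~$K_c=\beta_c(\Ga')\in(0,\infty)$.

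Choose a maximal set of vertices of~$\Ga$ at mutual distances greater than~$2R$, call them \emph{centres}, and enumerate them. Assign each vertex of~$\Ga$ to its nearest centre, taking the first one in case of a tie. The vertices assigned to a given centre form a \emph{cell}. A cell contains the ball of radius~$R$ around its centre and is contained in the ball of radius~$2R$. It is connected, because it contains every geodesic from one of its vertices to its centre.

Each cell~$U$ defines a subgraph~$\Lambda$ of~$\Ga'$, its \emph{block}, formed by the edges of~$\Ga'$ with an end in~$U$. The \emph{core} of~$\Lambda$ is the subdivision of the subgraph of~$\Ga$ induced on~$U$. The other vertices of~$\Lambda$ are the midpoints of the edges leaving~$U$, and we call them its \emph{ports}. We will use the following properties.
\begin{enumerate}[(a)]
\item The blocks have bounded size and partition the edges of~$\Ga'$. Two blocks can only meet at ports, and every edge at a vertex of a core belongs to the corresponding block.
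\item Each port~$w$ of~$\Lambda$ lies on exactly one edge~$e_w$ of~$\Lambda$, which joins it to the core.
\item Any lift~$y$ of a vertex of a core belongs to a tree of bounded size in~$\tG'$ that lies over this core and contains at least two lifts of each of its vertices.
\end{enumerate}
To check~(c), lift a spanning tree of the core through~$y$. This lift contains a lift of the centre, which is joined to another lift of the centre by a path of length at most~$R$ in~$\tG$. The path projects into the ball of radius~$R$ around the centre, so its subdivision lies over the core. Add this path and the lift of the spanning tree through its other end, and take a spanning tree of the union.

\begin{prop}\label{prop:strict}
There exists~$\varepsilon>0$ with the following property. Let~$K\in[K_c/2,K_c]$, let~$\Ga_0$ be a finite union of blocks, and let~$h\ge0$ be a field supported on the ports of~$\Ga_0$. If~$x$ is a lift of a port of~$\Ga_0$, then
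\[
\av{\sigma_{p(x)}}_{\Ga_0,\,K+\varepsilon}\le\av{\sigma_x}_{p^{-1}(\Ga_0),\,K}\,,
\]
where the second index is the common value of the couplings.
\end{prop}

We use the notation of Section~\ref{sub:glued} for the covering~$p^{-1}(\Ga_0)\to\Ga_0$ with~$J\equiv K$. For a block~$\Lambda$, let~$\sum_\Lambda$ denote the sum over the spins~$\tau$ of its core, and set
\[
Z_\Lambda(K)=\sum\nolimits_\Lambda\exp\Big(K\sum_{e\in\E(\Lambda)}\tau_e\Big)\,,\qquad\rho_\Lambda=\frac{Z_\Lambda(K+\varepsilon)}{Z_\Lambda(K)}\,.
\]
These are positive functions of the spins at the ports of~$\Lambda$, invariant under a global sign change. Multiplying by~$\rho_\Lambda$ has the same effect on the ports as raising the couplings of~$\Lambda$ from~$K$ to~$K+\varepsilon$.

Say that~$\Lambda$ is \emph{untouched} in the state~$S=(X,I,a)$ if~$I_e=K$ for all its edges and~$p(X)$ does not meet its core. By~\eqref{eq:capacity}, the function~$a$ then vanishes over~$\Lambda$. The next lemma shows that the factor~$\rho_\Lambda$ can be absorbed at the moment when the glued set first reaches~$\Lambda$.

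\begin{lemma}\label{lemma:block}
There exists~$\varepsilon>0$, depending only on~$R$,~$K_c$ and the maximal degree, such that the following holds. If~$\Lambda$ is untouched in~$S=(X,I,a)$ and has a port in~$p(X)$, then
\[
\sum\nolimits_\Lambda\rho_\Lambda W_S=\sum_i\;g_i\sum\nolimits_\Lambda W_{S_i}
\]
for finitely many positive definite functions~$g_i(\sigma)$ and states~$S_i$ that differ from~$S$ only on~$\Lambda$ and~$p^{-1}(\Lambda)$.
\end{lemma}

\begin{proof}
We write~$\rho_\Lambda W_S=W_S+(\rho_\Lambda-1)W_S$, expand the first term by a sequence of tests, and use some of the outcomes to absorb the second term. All the constants below depend only on~$R$,~$K_c$ and the maximal degree.

\smallskip

\emph{Step 1: the tests.} Let~$x\in X$ lie over a port~$u$ of~$\Lambda$, and let~$T$ be the set of the other ports of~$\Lambda$. Let~$F_0$ be the tree formed by the lift of~$e_u$ at~$x$ and by a tree as in~(c) through the other end of this lift. Let~$n$ be its number of edges. For each~$w\in T$, the end of~$e_w$ in the core has two distinct lifts in~$F_0$. Let~$e'_w$ and~$e''_w$ be the lifts of~$e_w$ at these two vertices, and let~$w'$ be the end of~$e'_w$ over~$w$. For~$A\subset T$, write~$A'=\{w':w\in A\}$. Finally, let~$F$ be the union of~$F_0$ and of all the edges~$e'_w$ and~$e''_w$. It is a connected graph of bounded size.

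Test the edges of~$F_0$ one at a time, in order of increasing distance from~$x$ in~$F_0$, each with amount~$c=K/(2n)$. Stop at the first closed outcome. If all these outcomes are open, then all the vertices of~$F_0$ are glued, and we go on to test all the edges~$e'_w$ and~$e''_w$, each with amount~$K/2$. These tests are allowed, since the total amount taken from any edge of~$\Lambda$ is at most~$K$.

By Lemma~\ref{lemma:test}, this procedure writes~$W_S$ as a finite sum of terms~$g_iW_{S_i}$ of the required form, one for each sequence of outcomes. For~$A\subset T$, let~$G_A$ be the term for which
\begin{itemize}
\item all the edges of~$F_0$ are open;
\item the edge~$e'_w$ is open if and only if~$w\in A$;
\item all the edges~$e''_w$ are closed.
\end{itemize}
It remains to show that~$\sum_\Lambda\big((\rho_\Lambda-1)W_S+\sum_{A\subset T}G_A\big)$ has the required form.

\smallskip

\emph{Step 2: the terms~$G_A$.} Let~$W^*$ be the weight of the state obtained from~$S$ by setting~$I=0$ on the edges of~$\Lambda$ and~$a=K$ on the edges of~$F$. Then~$\delta_{A'}W^*$ is the weight of a state that differs from~$S$ only on~$\Lambda$ and~$p^{-1}(\Lambda)$. It does not depend on the spins~$\tau$ of the core.

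In~$G_A$, the couplings of the edges~$e_w$ with~$w\in T$ have been used up. Each remaining edge of~$\Lambda$ joins two vertices that are glued to vertices of~$F_0$. Summing over the core therefore gives~$\sum_\Lambda G_A=\gamma_A\,\delta_{A'}W^*$, with
\[
\gamma_A=\varphi\cdot\prod_{\te\in\E(F_0)}(e^{2c\sigma_{\te}}-1)\cdot\prod_{w\in A}(e^{K\sigma_{e'_w}}-1)\cdot\prod_{\te\in\E(F)}e^{(K-c_{\te})\sigma_{\te}}\,.
\]
Here~$c_{\te}\le K/2$ is the amount with which~$\te$ was tested. The function~$\varphi$ is a product of a bounded number of factors~$\one[\sigma_y=\sigma_z]$ and~$e^{t\sigma_y\sigma_z}$ with~$t\ge0$ and~$y,z\in\V(F_0)$.

The first three factors of~$\gamma_A$ are positive definite, and their constant terms are bounded below by a positive constant. Since~$F$ is connected, each set~$D\subset\V(F)$ of even cardinality is the set of vertices of odd degree of some subgraph of~$F$. Expanding each exponential as~$\cosh+\,\sigma_{\te}\sinh$, we see that the coefficient of~$\sigma_D$ in the last factor is at least~$\min(1,\sinh(K/2))^{|\E(F)|}$. Hence there is a constant~$\kappa>0$ such that
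\begin{equation}\label{eq:kappa}
\text{for every even~$D\subset\V(F)$, the coefficient of~$\sigma_D$ in~$\gamma_A$ is at least~$\kappa$.}
\end{equation}
This is where the second lifts are needed. They allow us to use up the coupling of~$e_w$ in the base while keeping half of it on each of~$e'_w$ and~$e''_w$.

\smallskip

\emph{Step 3: the perturbation.} Since~$\Lambda$ is untouched and there is no field on its core,
\[
\sum\nolimits_\Lambda(\rho_\Lambda-1)W_S=\big(Z_\Lambda(K+\varepsilon)-Z_\Lambda(K)\big)\prod_{\te\in\E(F)}e^{K\sigma_{\te}}\cdot W^*\,.
\]
For~$\varepsilon\le1$, the first factor is a linear combination of monomials of even degree in the spins~$\tau_w$,~$w\in T\cup\{u\}$, with coefficients~$O(\varepsilon)$. Where~$W^*$ is non-zero, we have~$\tau_u=\sigma_x$. Moreover, for~$w\in T$, we have the identity
\[
\tau_w=\sigma_{w'}\,(2\delta_{w'}-1)\,.
\]
Substituting these expressions and expanding, we get
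\[
\sum\nolimits_\Lambda(\rho_\Lambda-1)W_S=\sum_{A\subset T}r_A\,\delta_{A'}W^*\,,
\]
where each~$r_A$ is a linear combination of monomials~$\sigma_D$, with~$D\subset\V(F)$ of even cardinality and with coefficients~$O(\varepsilon)$. By~\eqref{eq:kappa}, the function~$\gamma_A+r_A$ is positive definite once~$\varepsilon$ is small enough. We conclude with the equality
\[
\sum\nolimits_\Lambda\Big((\rho_\Lambda-1)W_S+\sum_{A\subset T}G_A\Big)=\sum_{A\subset T}2^{-m}(\gamma_A+r_A)\sum\nolimits_\Lambda\delta_{A'}W^*\,,
\]
where~$m$ is the number of vertices of the core.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
Take~$\varepsilon$ as in Lemma~\ref{lemma:block}. We claim that
\begin{equation}\label{eq:claim2}
\Big[\,g\,W_S\prod_{\Lambda\in\B}\rho_\Lambda\,\Big]\ge0
\end{equation}
for every state~$S=(X,I,a)$, every positive definite~$g(\sigma)$, and every set~$\B$ of blocks of~$\Ga_0$ that are untouched in~$S$. We use induction on~$|\B|$ and then on the number of edges with~$I_e>0$.

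Suppose that some~$\Lambda\in\B$ has a port in~$p(X)$. The function~$g$ and the factors~$\rho$ of the other blocks do not depend on the spins~$\tau$ of the core of~$\Lambda$. So Lemma~\ref{lemma:block} writes the left-hand side of~\eqref{eq:claim2} as a sum of expressions of the same kind with~$\B\setminus\{\Lambda\}$ in place of~$\B$. The remaining blocks are still untouched by~(a), and the induction hypothesis applies.

Suppose now that no block of~$\B$ meets~$p(X)$. If~$S$ is terminal, then~\eqref{eq:claim2} follows from Lemma~\ref{lemma:terminal} with~$f=\prod_{\Lambda\in\B}\rho_\Lambda$. Otherwise, there is an edge~$e$ with~$I_e>0$ and an end in~$p(X)$, and it belongs to no block of~$\B$. Test a lift of~$e$ with amount~$I_e$, as in the proof of Theorem~\ref{thm:main}. By~(a), the blocks of~$\B$ are untouched in both outcomes, and the induction hypothesis applies again. This proves~\eqref{eq:claim2}.

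Since~$p(x)$ is a port, all the blocks of~$\Ga_0$ are untouched in~$S=(\{x\},J,0)$. Apply~\eqref{eq:claim2} to this state, with~$g=\sigma_x$ and with~$\B$ the set of all these blocks. After summing over the cores, the spins~$\tau$ at the ports have the weights of the model with couplings~$K+\varepsilon$ and fields~$-h$. As in~\eqref{eq:start}, the left-hand side of~\eqref{eq:claim2} is therefore a positive multiple of~$\av{\sigma_x}_{p^{-1}(\Ga_0),\,K}-\av{\sigma_{p(x)}}_{\Ga_0,\,K+\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Fix a lift~$x$ of a port, and~$K\in[K_c/2,K_c)$ with~$K+\varepsilon>K_c$. Let~$D\subset\V(\tG')$ be a finite set containing~$x$. Choose a finite union of blocks~$\Ga_0$ containing every block that meets~$p(D)$. Put a field~$t$ on the ports of~$\Ga_0$ that also belong to a block outside~$\Ga_0$. None of these ports lies in~$p(D)$.

We apply Proposition~\ref{prop:strict} and Griffiths' inequality. For every~$t$, the right-hand side is at most the magnetisation at~$x$ in~$\tG'$, with coupling~$K$, zero field and plus boundary conditions outside~$D$. As~$t\to\infty$, the left-hand side tends to a limit that is at least~$\av{\sigma_{p(x)}}^+_{\Ga',\,K+\varepsilon}$. Letting~$D$ exhaust~$\V(\tG')$, we obtain
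\[
\av{\sigma_x}^+_{\tG',\,K}\ge\av{\sigma_{p(x)}}^+_{\Ga',\,K+\varepsilon}>0\,.
\]
Hence~$\beta_c(\tG')\le K<K_c$.
\end{proof}

\section{Applications}\label{sec:app}

We apply the results of Section~\ref{sec:main} to finite covers, to quotients of groups, and to the covering of a torus by~$\Z^d$. We close with some remarks on their scope.

\subsection{Partition functions}\label{sub:Z}

For the determinantal models of~\cite{CK}, the partition function of the base divides that of the cover. For the Ising model, one gets a monotonicity statement instead.

\begin{corollary}
Let~$\tG\to\Ga$ be a covering of degree~$d$ between finite graphs. Then the ratio
\[
\mathsf{Z}(\tG,J\circ p,h\circ p)\big/\mathsf{Z}(\Ga,J,h)^d
\]
is a non-decreasing function of each field~$h_v\ge0$.
\end{corollary}

\begin{proof}
The derivative of its logarithm in~$h_v$ is~$\sum_{x\in p^{-1}(v)}\big(\av{\sigma_x}_{\tG}-\av{\sigma_v}_\Ga\big)$, which is non-negative by Theorem~\ref{thm:main}.
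\end{proof}

The ratio tends to~$1$ when all the fields tend to infinity, so it is at most~$1$. This recovers the inequality of Ruozzi~\cite{Ruo} for non-negative fields.

\subsection{Quotients of groups}

Let~$G$ be a group with a finite generating family~$(s_i)$. Its Cayley graph has vertex set~$G$ and one edge from~$g$ to~$gs_i$ for each~$g$ and~$i$. A quotient of~$G$ is endowed with the image of this family.

\begin{corollary}
Let~$N$ be a non-trivial normal subgroup of~$G$. If~$\beta_c(G)<\infty$, then
\[
\beta_c(G)<\beta_c(G/N)\,.
\]
\end{corollary}

\begin{proof}
The projection is a covering map. Fix~$n\in N\setminus\{1\}$. For each~$g\in G$, the vertex~$gn$ lies in the fibre of~$g$, at a distance from~$g$ that does not depend on~$g$. So Theorem~\ref{thm:strict} applies.
\end{proof}

By Griffiths' inequality, the conclusion also holds if one removes the loops and merges the multiple edges of the quotient.

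\begin{example}
For~$d\ge2$,~$n\ge1$ and~$k\ge2$, the slabs with periodic boundary conditions satisfy
\[
\beta_c(\Z^{d+1})<\beta_c(\Z^d\times\Z/kn\Z)<\beta_c(\Z^d\times\Z/n\Z)\,.
\]
The thinner slab is not a subgraph of the thicker one, so this is not an instance of monotonicity in the couplings. Similarly, the quotient of~$\Z^3$ by~$\Z(1,1,1)$ is the triangular lattice, whose critical temperature is therefore strictly below that of~$\Z^3$.
\end{example}

\subsection{The torus plateau}\label{sub:torus}

Consider the nearest-neighbour model in zero field at inverse temperature~$\beta$. Let~$C_\beta(x)=\av{\sigma_0\sigma_x}$ be the two-point function of the free measure on~$\Z^d$, and let~$\chi(\beta)=\sum_xC_\beta(x)$ be the susceptibility, which is finite for~$\beta<\beta_c$. Let~$C^r_\beta$ be the two-point function of the torus~$(\Z/r\Z)^d$. We represent the points of the torus by points~$x\in\Z^d$ with~$\|x\|_\infty\le r/2$.

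\begin{theorem}\label{thm:plateau}
For each~$d\ge1$, there is a constant~$A_d$ such that for all~$r$, all~$\beta<\beta_c$ and all~$x$,
\[
C^r_\beta(x)\le C_\beta(x)+A_d\,\frac{\chi(\beta)}{r^d}\,.
\]
Moreover, the susceptibility of the torus is at most~$\chi(\beta)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:images}, we have~$C^r_\beta(x)\le\sum_{u\in\Z^d}C_\beta(x+ru)$. This gives the second statement. It also gives the first one when~$r<4d$, with~$A_d=(4d)^d$. So let~$r\ge4d$.

The Messager--Miracle-Sol\'e inequalities~\cite{MMS} imply that~$C_\beta(z)\le C_\beta(y)$ whenever~$\|z\|_\infty\ge d\|y\|_\infty$, see~\cite[Section~5]{ADC}. For~$k\ge1$, consider the disjoint sets
\[
Y_k=\Big\{y\in\Z^d\,:\,\frac{(k-1)r}{2d}<\|y\|_\infty\le\frac{kr}{2d}\Big\}\,.
\]
As~$r\ge4d$, we have~$|Y_k|\ge c_d\,k^{d-1}r^d$ for some~$c_d>0$. If~$\|u\|_\infty=k$, then~$\|x+ru\|_\infty\ge kr/2$, so~$C_\beta(x+ru)$ is at most the average of~$C_\beta$ over~$Y_k$. There are at most~$c'_d\,k^{d-1}$ such points~$u$. Therefore
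\[
\sum_{u\neq0}C_\beta(x+ru)\le\frac{c'_d}{c_d\,r^d}\sum_{k\ge1}\sum_{y\in Y_k}C_\beta(y)\le\frac{c'_d}{c_d}\,\frac{\chi(\beta)}{r^d}\,.\qedhere
\]
\end{proof}

For~$d>4$, one has~$\chi(\beta)=O((\beta_c-\beta)^{-1})$ by~\cite{Aiz}, and~$C_\beta(x)=O(\|x\|_\infty^{2-d})$ uniformly in~$\beta<\beta_c$ by the infrared bound~\cite{FSS}, see also~\cite[Section~5]{ADC}. So for fixed~$\lambda>0$ and~$\beta=\beta_c-\lambda r^{-d/2}$, Theorem~\ref{thm:plateau} gives
\[
C^r_\beta(x)=O\big(\|x\|_\infty^{2-d}+r^{-d/2}\big)\qquad(x\neq0)\,.
\]
The term~$r^{-d/2}$ matches the lower bound proved in~\cite{LPS} for a suitable~$\lambda$. For the corresponding plateau in percolation, see~\cite{HMS}.

\subsection{Further remarks}\label{sub:further}

Theorem~\ref{thm:main} does not extend to the Potts model with~$q>2$ states. Let~$\Ga$ consist of two vertices joined by two edges of coupling~$J$, and let~$\tG$ be the cycle of length four. The normalised Potts correlation across a single edge is
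\[
f(J)=\frac{e^J-1}{e^J+q-1}=\frac Jq+\frac{q-2}{2q^2}J^2+O(J^3)\,.
\]
The two sides of~\eqref{eq:intro2}, for~$v\neq p(x)$, become~$f(2J)$ and~$2f(J)+O(J^3)$. Their difference is~$(q-2)J^2/q^2+O(J^3)$, which is positive for small~$J$. So the analogue of~\eqref{eq:intro2} fails, and so does that of~\eqref{eq:intro} for a small field at~$v$.

\medskip

Finally, Watanabe~\cite{Wat} has recently proposed a covering conjecture for the first Lee--Yang zero of the ferromagnetic Ising model. Our results concern real fields and do not settle it. Lemma~\ref{lemma:test} remains valid for imaginary fields, but the proof of Lemma~\ref{lemma:terminal} does not.

\end{document}
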